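\documentclass[11pt,twoside,leqno]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks

\newcommand{\cx}{\mathcal X}
\newcommand{\cg}{\mathcal G}
\newcommand{\ct}{\mathcal T}
\newcommand{\cd}{\mathcal D}
\newcommand{\zz}{\mathbb Z}
\newcommand{\nn}{\mathbb N}
\newcommand{\ls}{\lesssim}
\newcommand{\hb}{\dot B^s_{p,q}(\cx)}
\newcommand{\hf}{\dot F^s_{p,q}(\cx)}
\newcommand{\ihb}{B^s_{p,q}(\cx)}
\newcommand{\ihf}{F^s_{p,q}(\cx)}
\newcommand{\hl}{\dot L(s,p,q;\cx)}
\newcommand{\hlb}{\dot L_b(s,p,q;\cx)}
\newcommand{\hlt}{\dot L_t(s,p,q;\cx)}
\newcommand{\il}{L(s,p,q;\cx)}
\newcommand{\ilb}{L_b(s,p,q;\cx)}
\newcommand{\ilt}{L_t(s,p,q;\cx)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
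\numberwithin{equation}{section}

\begin{document}

\title{\bf\Large A Short Proof of the Difference Characterization of Besov
and Triebel--Lizorkin Spaces on Spaces of Homogeneous Type
\footnotetext{2020 {\it Mathematics Subject Classification}. Primary 46E36;
Secondary 46E35, 42B25, 42B35.\endgraf
{\it Key words and phrases.} space of homogeneous type, Besov space,
Triebel--Lizorkin space, Lipschitz-type space, difference, sharp maximal function.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\begin{minipage}{13cm}
{\small {\bf Abstract}\quad
Wang, He, Yang, and Yuan characterized the homogeneous and the inhomogeneous
Besov and Triebel--Lizorkin spaces on a space of homogeneous type by differences.
In this article, we give a short and self-contained proof of their
characterization, in its full range of parameters. The proof uses no Calder\'on
reproducing formula, no wavelets, and no geometry of dyadic cubes. One pointwise
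inequality, in which a sharp maximal function is absorbed into the left-hand
side, covers all the spaces at once. The only theorem of harmonic analysis that
we quote is the scalar Hardy--Littlewood maximal theorem.}
\end{minipage}
\end{center}

\section{Introduction}\label{s1}

Coifman and Weiss \cite{cw71,cw77} observed that much of real-variable harmonic
analysis needs only a quasi-metric and a doubling measure. We start from their
definitions.

\begin{definition}
A \emph{quasi-metric} on a non-empty set $\cx$ is a symmetric function
$d:\cx\times\cx\to[0,\infty)$ which vanishes exactly on the diagonal and, for
some $A_0\in[1,\infty)$ and all $x,y,z\in\cx$, satisfies
$d(x,z)\le A_0[d(x,y)+d(y,z)]$. Its \emph{balls} are the sets
$B(x,r):=\{y\in\cx:\ d(x,y)<r\}$.
\end{definition}

\begin{definition}
Let $\mu$ be a measure on $\cx$ for which $d$ and the balls are measurable, and
put $V_r(x):=\mu(B(x,r))$. We call $(\cx,d,\mu)$ a \emph{space of homogeneous
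type} if there are $C,\omega\in(0,\infty)$ such that, for all $x\in\cx$, $r>0$,
and $\lambda\ge1$,
\begin{equation}\label{doub}
0<V_{\lambda r}(x)\le C\lambda^\omega V_r(x)<\infty.
\end{equation}
\end{definition}

On such a space there are two ways to measure smoothness. Averaging the
differences $|u(x)-u(y)|$ over balls leads to the spaces of Lipschitz type; see
\cite{jw84,yl04}. Decomposing the identity as $I=\sum_kQ_k$ and measuring the
pieces $Q_kf$ leads to the Besov and Triebel--Lizorkin spaces. When $\mu$ is
also reverse doubling, the latter spaces were developed by Han, M\"uller, and
Yang \cite{hmy08}, and M\"uller and Yang \cite{my09} showed that the two scales
agree. The reverse doubling condition was later removed. Starting from the
wavelets of Auscher and Hyt\"onen \cite{ah13}, He et al.\ \cite{hlyy} obtained
Calder\'on reproducing formulae on every space of homogeneous type, and Wang et
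al.\ \cite{whhy} built Besov and Triebel--Lizorkin spaces on them. Wang, He,
Yang, and Yuan \cite[Theorems 4.13 and 5.8]{whyy} then proved that, for
admissible $s>0$,
\begin{align*}
\hl=\hlb=\hb&\qquad\text{if } p\in[1,\infty]\text{ and } q\in(0,\infty],\\
\hlt=\hf&\qquad\text{if } p\in(1,\infty)\text{ and } q\in(1,\infty],
\end{align*}
together with the inhomogeneous analogues.

The difficulty is that the size of $Q_kf$ gives no direct information on its
oscillation. In \cite{my09,whyy} the oscillation is obtained from a discrete
reproducing formula, which expands $f$ in new smooth kernels with sampled values
of $Q_kf$ as coefficients. The construction of these kernels is a long argument
in itself, and the samples must afterwards be compared with the norm of $f$.
Another route passes through Haj\l asz gradients. These were compared with
differences by Gogatishvili, Koskela, and Zhou \cite{gkz13}, and with Besov and
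Triebel--Lizorkin norms by Koskela, Yang, and Zhou \cite{kyz11} and by Alvarado
et al.\ \cite{awyy}; see \cite{lyy26} for a recent matrix-weighted version. The
comparison in \cite{kyz11,awyy} again rests on reproducing formulae.

The aim of this article is to prove both theorems of \cite{whyy} directly from
the defining properties of $\{Q_k\}_k$ (see Theorems \ref{dc} and \ref{idc}
below). Let $u^\sharp_l(x)$ be a weighted supremum of the averages of
$|u(x)-u(\cdot)|$ over the balls $B(x,\delta^j)$ with $j\le l$. The oscillation
of $Q_ku$ is controlled by $u_k^\sharp$, and the scales much coarser than
$\delta^l$ contribute with a small constant. Hence, for a large fixed $n$ and for
$d(x,y)<\delta^l$,
$$
|u(x)-u(y)|\le\sum_{k\ge l-n}\big[|Q_ku(x)|+|Q_ku(y)|\big]+\frac12u^\sharp_l(x).
$$
After averaging in $y$ and taking a supremum over the scales, the last term is
absorbed into the left-hand side. This is Lemma \ref{key}. It replaces the
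reproducing formulae and all the case distinctions in $p$ and $q$. The remaining
work is to check that the distributions in question are functions.

Several ideas are borrowed. The closest precedent known to us is the proof of
\cite[Theorem 1.1]{lm15} by Lamy and Mironescu, who absorb a term made small by a
gap between scales, for $L^p$ norms of convolutions on $\mathbb R^n$. Such a gap
also produces the small remainder in Coifman's construction of reproducing
formulae (see \cite{hmy08}), where an operator then has to be inverted. To
absorb a maximal function whose finiteness comes from the finite order of a
distribution is a device of Str\"omberg and Torchinsky \cite{st89} and Rychkov
\cite{r99}. The function $u_l^\sharp$ is a truncated form of the sharp maximal
functions of Calder\'on \cite{c72} and DeVore and Sharpley \cite{ds84}. The
series \eqref{real} is the classical realization of a homogeneous Besov
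distribution (see \cite{p76}), and Lemma \ref{seq}(iii) is proved by the duality
argument of Fefferman and Stein \cite{fs71}. The estimates in Section \ref{s2}
are of a kind familiar from \cite{hmy08,hlyy}; we prove all that we use. The
one-sided inclusions which \cite{whyy} also obtains for exponents outside the
range of its two theorems are not treated here.

The article is arranged as follows. Section \ref{s2} concerns test functions and
approximations of the identity, and Section \ref{s3} defines the function
spaces. The homogeneous theorem is proved in Section \ref{s3h} and the
inhomogeneous one in Section \ref{s3i}.

We close with notation. Throughout, we fix $x_0\in\cx$ and numbers
$$
\delta,\eta\in(0,1),\qquad \beta,\gamma\in(0,\eta),\qquad s\in(0,\min\{\beta,\gamma\}).
$$
We write $a\ls b$ if $a\le Cb$, and $a\sim b$ if $a\ls b\ls a$. Unless we say
otherwise, $C$ depends only on the space, the kernels, and the fixed parameters.
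Functions are measurable and finite-valued, $\|\cdot\|_p$ is the norm of
$L^p(\cx)$, and $p'$ is the conjugate exponent. Integrals with no domain shown
are over $\cx$, and sequences with no index set shown are indexed by $\zz$. We put
$$
M_kg(x):=\frac1{V_{\delta^k}(x)}\int_{B(x,\delta^k)}|g|\,d\mu
\quad\text{and}\quad Mg:=\sup_{k\in\zz}M_kg.
$$
By the Hardy--Littlewood maximal theorem \cite[Chapitre III]{cw71}, $M$ is
bounded on $L^p(\cx)$ for every $p\in(1,\infty]$.

\section{Preliminaries}\label{s2}

For $x,y\in\cx$, $\tau>0$, and $k\in\zz$, let $\rho(x):=1+d(x_0,x)$,
$$
w_\tau(x):=\frac{\rho(x)^{-\tau}}{V_{\rho(x)}(x_0)},\quad\text{and}\quad
E_k(x,y):=\frac1{V_{\delta^k}(x)+V_{\delta^k}(y)}
\left[1+\frac{d(x,y)}{\delta^k}\right]^{-\omega-2}.
$$
By \eqref{doub}, $V_r(x)\ls[1+d(x,y)/r]^\omega V_r(y)$. In particular,
$E_k(x,y)$ changes by a bounded factor when $x$ or $y$ moves a distance
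$\ls\delta^k$.

\begin{lemma}
Let $g$ and $h$ be non-negative, $k\in\zz$, $x\in\cx$, $\tau>0$, and
$p\in[1,\infty]$. Then
\begin{gather}
\int E_k(x,y)g(y)\,d\mu(y)\ls\sum_{j\le k}\delta^{2(k-j)}M_jg(x),\label{eint}\\
\int w_\tau g\,d\mu\le C_{(x,\tau)}\sum_{j\le0}\delta^{-j\tau}M_jg(x),\label{wint}\\
\int(M_kg)h\,d\mu\ls\int g\,M_kh\,d\mu,\quad\text{and}\quad
\|M_kg\|_p\ls\|g\|_p.\label{avg}
\end{gather}
In particular, $w_\tau\in L^1(\cx)\cap L^\infty(\cx)$.
\end{lemma}

\begin{proof}
Let $j\le k$ be the largest integer with $y\in B(x,\delta^j)$. Then \eqref{doub}
gives $E_k(x,y)\ls\delta^{2(k-j)}/V_{\delta^j}(x)$ and, if $k=0$, also
$w_\tau(y)\le C_{(x,\tau)}\delta^{-j\tau}/V_{\delta^j}(x)$. This proves
\eqref{eint} and \eqref{wint}. The first part of \eqref{avg} follows from
Fubini's theorem, as $V_{\delta^k}(x)\sim V_{\delta^k}(y)$ when
$d(x,y)<\delta^k$. With $h\equiv1$ it gives the second part for $p=1$, and
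Jensen's inequality gives the other $p$.
\end{proof}

The test functions are those of \cite{hmy08,whyy}, where the weight is written
in an equivalent form.

\begin{definition}
For $\sigma,\tau\in(0,\eta]$, the Banach space $\cg(\sigma,\tau)$ consists of the
functions $\varphi$ such that
$$
|\varphi(x)|\le Cw_\tau(x)\quad\text{and}\quad
|\varphi(x)-\varphi(y)|\le C\left[\frac{d(x,y)}{\rho(x)}\right]^\sigma w_\tau(x)
$$
for all $x,y\in\cx$ with $d(x,y)\le\rho(x)/(2A_0)$. The norm is the least such
$C$. The subspace of functions with integral zero is $\mathring\cg(\sigma,\tau)$.
\end{definition}

\begin{definition}\label{ati}
Let $\{Q_k\}_{k\in\zz}$ be bounded integral operators on $L^2(\cx)$, with kernels
$Q_k(x,y)$, such that $\sum_kQ_kg=g$ in $L^2(\cx)$ for every $g\in L^2(\cx)$.
Suppose that, whenever $d(x,x')\le\delta^k$ and $d(y,y')\le\delta^k$,
\begin{gather}
|Q_k(x,y)|\ls E_k(x,y),\label{size}\\
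|Q_k(x,y)-Q_k(x',y)|+|Q_k(y,x)-Q_k(y,x')|
\ls\left[\frac{d(x,x')}{\delta^k}\right]^\eta E_k(x,y),\label{reg}\\
|Q_k(x,y)-Q_k(x',y)-Q_k(x,y')+Q_k(x',y')|
\ls\left[\frac{d(x,x')}{\delta^k}\right]^\eta
\left[\frac{d(y,y')}{\delta^k}\right]^\eta E_k(x,y).\label{reg2}
\end{gather}
We call $\{Q_k\}$ an \emph{approximation of the identity} in each of the
following two cases.
\begin{enumerate}
\item[(i)] The \emph{homogeneous case}: every $Q_k$ has integral $0$ in each
variable.
\item[(ii)] The \emph{inhomogeneous case}: $Q_k=0$ for $k<0$, while $Q_0$ has
integral $1$ and $Q_k$, $k\ge1$, has integral $0$ in each variable.
\end{enumerate}
\end{definition}

\begin{remark}
The exp-ATIs and exp-IATIs of \cite[Definitions 2.4 and 2.8]{whyy} are defined by
the same conditions, with $E_k(x,y)$ replaced by
$$
\big[V_{\delta^k}(x)V_{\delta^k}(y)\big]^{-1/2}
\exp\big\{-\nu[d(x,y)/\delta^k]^a\big\}\,h_k(x,y),
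$$
where $\nu,a>0$ and the factor $h_k\le1$ involves dyadic reference points. By
\eqref{doub}, this expression is $\ls E_k(x,y)$. Thus Definition \ref{ati}
includes every exp-ATI and every exp-IATI, with the same $\eta$.
\end{remark}

We fix an approximation of the identity and treat the two cases together. Let
$\ct:=\mathring\cg(\eta,\eta)$ in the homogeneous case and $\ct:=\cg(\eta,\eta)$
in the inhomogeneous case, and let $\ct_b$ be the set of members of $\ct$ with
bounded support. A \emph{distribution} is a linear functional $f$ on $\ct$ which
is bounded in the norm of $\cg(\beta,\gamma)$. Equivalently, it is a continuous
functional on the closure of $\ct$ in $\cg(\beta,\gamma)$, which is the space
$\mathring\cg_0^\eta(\beta,\gamma)$, respectively $\cg_0^\eta(\beta,\gamma)$, of
\cite{whyy}. A function $u$ with $uw_\gamma\in L^1(\cx)$ defines the distribution
$\varphi\mapsto\int u\varphi\,d\mu$.

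\begin{lemma}\label{bump}
Let $\sigma,\tau\in(0,\eta]$ and $k\le0$. Suppose that, whenever
$d(x,y)\le\delta^k$,
$$
|\psi(x)|\le E_k(x_0,x)\quad\text{and}\quad
|\psi(x)-\psi(y)|\le[d(x,y)/\delta^k]^\sigma E_k(x_0,x).
$$
Then $\|\psi\|_{\cg(\sigma,\tau)}\ls\delta^{k\tau}$.
\end{lemma}

\begin{proof}
Put $r:=\delta^k\ge1$ and $t(x):=1+d(x_0,x)/r$. Since $\rho(x)\le rt(x)$,
\eqref{doub} gives
$$
|\psi(x)|\le E_k(x_0,x)\ls\frac{t(x)^{-2}}{V_{\rho(x)}(x_0)}
\le\frac{r^\tau w_\tau(x)}{t(x)}.
$$
Let $d(x,y)\le\rho(x)/(2A_0)$. Then $\rho(y)\sim\rho(x)$, and hence
$t(y)\sim t(x)$ and $w_\tau(y)\sim w_\tau(x)$. Using the second hypothesis if
$d(x,y)\le r$, and the last display otherwise, we obtain
$$
|\psi(x)-\psi(y)|\ls\left[\frac{d(x,y)}r\right]^\sigma\frac{r^\tau w_\tau(x)}{t(x)}
\le r^\tau\left[\frac{d(x,y)}{\rho(x)}\right]^\sigma w_\tau(x).\qedhere
$$
\end{proof}

For $k\le0$ and $x\in B(x_0,\delta^k)$, Lemma \ref{bump} and
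\eqref{size}--\eqref{reg2} give
\begin{equation}\label{low}
\|Q_k(x_0,\cdot)\|_{\cg(\beta,\gamma)}\ls\delta^{k\gamma},\qquad
\|Q_k(x,\cdot)-Q_k(x_0,\cdot)\|_{\cg(\beta,\gamma)}
\ls\left[\frac{d(x_0,x)}{\delta^k}\right]^\eta\delta^{k\gamma}.
\end{equation}
Also, for any fixed $k\in\zz$ and $x$ in a fixed ball, we have
$E_k(x,\cdot)\sim E_0(x_0,\cdot)$, with constants depending on $k$ and the ball.
So Lemma \ref{bump} at scale $1$ shows that $x\mapsto Q_k(x,\cdot)$ takes values
in $\ct$, and is bounded and $\eta$-H\"older on balls in the norm of
$\cg(\eta,\eta)$. Consequently, for any distribution $f$,
$$
Q_kf(x):=\langle f,Q_k(x,\cdot)\rangle
$$
is bounded and H\"older on balls. If $u$ is a function with
$uw_\eta\in L^1(\cx)$, then $Q_ku(x)$ denotes the absolutely convergent integral
$\int Q_k(x,y)u(y)\,d\mu(y)$.

In the next lemma we truncate the values of a test function, so that no cut-off
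functions are needed.

\begin{lemma}\label{dense}
\begin{enumerate}
\item[{\rm(i)}] Every $\varphi\in\ct$ is the limit in $\cg(\beta,\gamma)$ of
functions $\varphi_n\in\ct_b$ with $|\varphi_n|\le C_{(\varphi)}w_\eta$.
\item[{\rm(ii)}] If $u$ is integrable on balls and $\int u\varphi\,d\mu=0$ for
all $\varphi\in\ct_b$, then $u$ is almost everywhere constant in the homogeneous
case, and almost everywhere zero in the inhomogeneous case.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\cd$ be the algebra of boundedly supported members of $\cg(\eta,\eta)$.

(i) Let $\varphi\in\cg(\eta,\eta)$; we may take it real. For $\varepsilon>0$, put
$\psi_\varepsilon:=\max\{-\varepsilon,\min\{\varphi,\varepsilon\}\}$. Both
$\psi_\varepsilon$ and $\varphi-\psi_\varepsilon$ are compositions of $\varphi$
with $1$-Lipschitz functions vanishing at $0$, so their norms in $\cg(\eta,\eta)$
do not exceed that of $\varphi$. As $\varphi-\psi_\varepsilon$ vanishes where
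$|\varphi|\le\varepsilon$, it lies in $\cd$. Choose $\theta\in(0,1)$ with
$(1-\theta)\eta\ge\beta$ and $\theta(\omega+\eta)\le\eta-\gamma$. Since
$w_\eta\gtrsim\rho^{-\omega-\eta}$, we have $w_\eta^{1-\theta}\ls w_\gamma$.
Taking the geometric mean of each $\cg(\eta,\eta)$ bound for $\psi_\varepsilon$
with the bound $|\psi_\varepsilon|\le\varepsilon$, we find that
$\|\psi_\varepsilon\|_{\cg(\beta,\gamma)}\le C_{(\varphi)}\varepsilon^\theta$.
This settles the inhomogeneous case. Applied to a non-zero function
$|Q_k(x,\cdot)|$, it also yields some $\chi\in\cd$ with $\int\chi\,d\mu=1$. In
the homogeneous case, use
$\varphi-\psi_\varepsilon+\chi\int\psi_\varepsilon\,d\mu$.

(ii) In the homogeneous case, subtract the constant $\int u\chi\,d\mu$ from $u$.
Then $u$ annihilates $\cd$ in both cases. Now $\cd$ is dense in $L^2(\cx)$.
Indeed, by (i), any $g\in L^2(\cx)$ annihilating $\cd$ has $Q_kg=0$ for all $k$,
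and so $g=0$. Given $\varphi\in\cd$, take $\psi\in L^2(\cx)$ with $|\psi|\le1$
and $u\varphi\psi=|u\varphi|$, and take $\psi_n\in\cd$ converging to $\psi$
almost everywhere. Composing with the projection onto the closed unit disc, we
may assume that $|\psi_n|\le1$. Then
$\int|u\varphi|\,d\mu=\lim_n\int u\varphi\psi_n\,d\mu=0$. Since $\cd$ is dense in
$L^2(\cx)$, it follows that $u=0$ almost everywhere.
\end{proof}

We now extend the identity $\sum_kQ_k=I$ to distributions.

\begin{lemma}\label{ident}
For any distribution $f$ and any $\varphi\in\ct_b$,
$$\langle f,\varphi\rangle=\sum_{k\in\zz}\int\varphi\,Q_kf\,d\mu.$$
\end{lemma}

\begin{proof}
In this proof, constants may depend on $\varphi$. Let $\varphi$ vanish outside
$B(x_0,R)$, where $R\ge1$. Balls are totally bounded and $x\mapsto Q_k(x,\cdot)$
is H\"older on them. Hence
$$\varphi_k:=\int\varphi(x)Q_k(x,\cdot)\,d\mu(x)$$
is a Bochner integral in $\cg(\eta,\eta)$, it belongs to $\ct$, and
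$\langle f,\varphi_k\rangle=\int\varphi\,Q_kf\,d\mu$. It suffices to prove that
$\sum_k\|\varphi_k\|_{\cg(\beta,\gamma)}<\infty$. Indeed, $\sum_k\varphi_k$ then
converges in $\cg(\beta,\gamma)\subset L^2(\cx)$, and its sum is $\varphi$
because, for every $g\in L^2(\cx)$,
$$\sum_k\int\varphi_kg\,d\mu=\sum_k\int\varphi\,Q_kg\,d\mu=\int\varphi g\,d\mu.$$

Negative $k$ matter only in the homogeneous case. There $\int\varphi\,d\mu=0$, so
\eqref{low} gives $\|\varphi_k\|_{\cg(\beta,\gamma)}\ls\delta^{|k|(\eta-\gamma)}$
as soon as $\delta^k\ge R$.

For $k\ge1$, we claim that
\begin{equation}\label{high}
\int|\varphi(x)-\varphi(y)|E_k(y,x)\,d\mu(x)\ls\delta^{k\eta}E_0(x_0,y).
\end{equation}
If $d(x_0,y)<2A_0R$, then $E_0(x_0,y)\sim1$, and \eqref{high} follows from
\eqref{eint} and $|\varphi(x)-\varphi(y)|\ls d(x,y)^\eta$. Otherwise
$\varphi(y)=0$ and, for $x\in B(x_0,R)$, we have $d(x,y)\gtrsim\rho(y)$. Then
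\eqref{doub} gives $E_k(y,x)\ls\delta^{2k}E_0(x_0,y)$, and \eqref{high} follows
again.

Since $Q_k$ has integral zero in its first variable, we may replace $\varphi(x)$
by $\varphi(x)-\varphi(y)$ in the integrals for $\varphi_k(y)$ and
$\varphi_k(y)-\varphi_k(y')$. So \eqref{size}, \eqref{reg}, and \eqref{high} give
$|\varphi_k(y)|\ls\delta^{k\eta}E_0(x_0,y)$ and, for $d(y,y')\le1$,
$$
|\varphi_k(y)-\varphi_k(y')|\ls\min\{d(y,y'),\delta^k\}^\eta E_0(x_0,y)
\le\delta^{k(\eta-\beta)}d(y,y')^\beta E_0(x_0,y).
$$
By Lemma \ref{bump}, $\|\varphi_k\|_{\cg(\beta,\gamma)}\ls\delta^{k(\eta-\beta)}$.
\end{proof}

\section{Besov, Triebel--Lizorkin, and Lipschitz-type spaces}\label{s3}

All the spaces are built from two quasi-norms on sequences of functions:
\begin{align*}
\|\{g_k\}\|_{Y_B}&:=\bigg[\sum_k\delta^{-ksq}\|g_k\|_p^q\bigg]^{1/q},
&&p\in[1,\infty],\ q\in(0,\infty],\\
\|\{g_k\}\|_{Y_F}&:=\bigg\|\bigg[\sum_k\delta^{-ksq}|g_k|^q\bigg]^{1/q}\bigg\|_p,
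&&p\in(1,\infty),\ q\in(1,\infty],
\end{align*}
with suprema when $q=\infty$. From now on, $Y$ stands for either $Y_B$ or $Y_F$,
and $p$ and $q$ lie in the corresponding range. The next three definitions are
those of \cite[Section 3]{whyy}.

\begin{definition}
In the homogeneous case, the \emph{Besov space} $\hb$ and the
\emph{Triebel--Lizorkin space} $\hf$ consist of the distributions $f$ for which
$\|\{Q_kf\}\|_Y$ is finite, with $Y=Y_B$ and $Y=Y_F$, respectively. This quantity
is the (quasi-)norm of $f$.
\end{definition}

\begin{definition}\label{inh}
In the inhomogeneous case, fix $N\in\nn$. For $0\le k\le N$, fix a countable
partition $\mathcal P_k$ of $\cx$ into sets of positive measure and uniformly
bounded diameter. For a distribution $f$, let
$$
\Lambda(f):=\bigg\{\sum_{k=0}^N\sum_{P\in\mathcal P_k}\mu(P)
\bigg[\frac1{\mu(P)}\int_P|Q_kf|\,d\mu\bigg]^p\bigg\}^{1/p},
$$
with a supremum when $p=\infty$. The spaces $\ihb$ and $\ihf$ consist of the $f$
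for which the (quasi-)norm $\Lambda(f)+\|\{Q_kf\}_{k>N}\|_Y$ is finite, with
$Y=Y_B$ and $Y=Y_F$, respectively.
\end{definition}

In \cite{whyy}, $N$ comes from a reproducing formula and $\mathcal P_k$ is a
generation of dyadic cubes. We allow any choice.

\begin{definition}
Fix $\widetilde C>0$. For a function $u$ and $r\in[1,\infty]$, let
$$
D_k^{(r)}u(x):=\bigg[\frac1{V_{\widetilde C\delta^k}(x)}
\int_{B(x,\widetilde C\delta^k)}|u(x)-u(y)|^r\,d\mu(y)\bigg]^{1/r},
$$
with an essential supremum when $r=\infty$, and let $D_ku:=D_k^{(1)}u$. The
\emph{Lipschitz-type spaces} $\hl$, $\hlb$, and $\hlt$ are defined, respectively,
by the finiteness of
$$
\|\{D_k^{(p)}u\}\|_{Y_B},\qquad\|\{D_ku\}\|_{Y_B},\qquad\|\{D_ku\}\|_{Y_F}.
$$
The spaces $\il$, $\ilb$, and $\ilt$ are defined by adding $\|u\|_p$ to these
quantities, except that for $\ilt$ only the indices $k\ge0$ are used.
\end{definition}

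The local integrability required in \cite{whyy} is automatic: if
$D_k^{(r)}u(x)<\infty$ for one $x$ and all $k$, then $u$ is in $L^r$ on every
ball. The following lemma contains all that we need to know about $Y$.

\begin{lemma}\label{seq}
For any sequence $\{g_k\}$ of non-negative functions:
\begin{enumerate}
\item[{\rm(i)}] $\|g_j\|_p\le\delta^{js}\|\{g_k\}\|_Y$ and
$\|\{g_{k+j}\}_k\|_Y=\delta^{js}\|\{g_k\}\|_Y$ for all $j\in\zz$;
\item[{\rm(ii)}] $\|\{\sum_{j\ge k}g_j\}_k\|_Y
+\|\{\sum_{j\le k}\delta^{(k-j)\gamma}g_j\}_k\|_Y\ls\|\{g_k\}\|_Y$;
\item[{\rm(iii)}] $\|\{M_kg_k\}\|_Y\ls\|\{g_k\}\|_Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is clear. The two sequences in (ii) are sums of shifts of $\{g_k\}$, the
$i$th of which has quasi-norm $\delta^{is}\|\{g_k\}\|_Y$, respectively
$\delta^{i(\gamma-s)}\|\{g_k\}\|_Y$, for $i\ge0$. As $\|\cdot\|_Y^{\min\{1,q\}}$
is subadditive and $0<s<\gamma$, (ii) follows.

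For $Y_B$, (iii) is \eqref{avg}. For $Y_F$, we may absorb $\delta^{-ks}$ into
$g_k$ and work in $L^p(\ell^q)$. Suppose first that $1\le q\le p<\infty$. For
$h\ge0$ with $\|h\|_{(p/q)'}=1$, Jensen's inequality, \eqref{avg}, and the maximal
theorem give
$$
\int\sum_k(M_kg_k)^q\,h\,d\mu\ls\int\sum_kg_k^q\,Mh\,d\mu
\ls\Big\|\sum_kg_k^q\Big\|_{p/q},
$$
which is the desired bound. If $1<p<q\le\infty$, then $1\le q'<p'<\infty$, and
the bound follows from the one in $L^{p'}(\ell^{q'})$ by duality and \eqref{avg}.
\end{proof}

\begin{remark}\label{norm}
As in \eqref{avg}, $\|D_ku\|_p\ls\|u\|_p$. Since $\sum_{k<0}\delta^{-ks}<\infty$,
including the indices $k<0$ in the norm of $\ilt$ gives an equivalent norm. Thus
each inhomogeneous Lipschitz-type (quasi-)norm is equivalent to $\|u\|_p$ plus
the homogeneous one. Next, by \eqref{doub}, enlarging the radius by a bounded
factor can decrease $D_k^{(r)}u$ by at most a bounded factor. So Lemma
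\ref{seq}(i) shows that different values of $\widetilde C$ give equivalent
(quasi-)norms. From now on, $\widetilde C=1$.
\end{remark}

\section{Relations between Lipschitz-type spaces and homogeneous Besov and
Triebel--Lizorkin spaces}\label{s3h}

In this section we are in the homogeneous case, except that Lemmas \ref{sharp}
and \ref{key} are stated and proved for both cases. We begin with the easier
inclusion.

\begin{proposition}\label{easy}
If $\|\{D_ku\}\|_Y<\infty$, then $uw_\gamma\in L^1(\cx)$, so that $u$ defines a
distribution, and $\|\{Q_ku\}\|_Y\ls\|\{D_ku\}\|_Y$.
\end{proposition}

Its proof, and that of its converse, use the sharp maximal functions
$$
u_k^\sharp(x):=\sup_{j\le k}\delta^{(k-j)\gamma}D_ju(x).
$$
From the definition and from Lemma \ref{seq}(ii), respectively, we have
\begin{gather}
\delta^{(k-j)\gamma}u_j^\sharp\le u_k^\sharp\quad\text{for } j\le k,\label{mono}\\
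\|\{u_k^\sharp\}\|_Y\ls\|\{D_ku\}\|_Y.\label{sharpnorm}
\end{gather}

\begin{lemma}\label{sharp}
Let $uw_\eta\in L^1(\cx)$, $k\in\zz$, and $d(x,y)\le\delta^k$. Then
\begin{equation}\label{osc}
|Q_ku(x)-Q_ku(y)|\ls\left[\frac{d(x,y)}{\delta^k}\right]^\eta u_k^\sharp(x).
\end{equation}
Moreover, $|Q_ku(x)|\ls u_k^\sharp(x)$, unless $k=0$ in the inhomogeneous case.
\end{lemma}

\begin{proof}
The function $Q_k(x,\cdot)-Q_k(y,\cdot)$ has integral zero, and so does
$Q_k(x,\cdot)$ apart from the stated exception. Hence we may replace $u$ by
$u-u(x)$. It remains to apply \eqref{reg} or \eqref{size} and to note that, by
\eqref{eint} and $\gamma<2$,
$$
\int E_k(x,z)|u(z)-u(x)|\,d\mu(z)\ls\sum_{j\le k}\delta^{2(k-j)}D_ju(x)
\ls u_k^\sharp(x).\qedhere
$$
\end{proof}

\begin{proof}[Proof of Proposition \ref{easy}]
By Lemma \ref{seq}(i) and $s<\gamma$, the function
$\sum_{j\le0}\delta^{-j\gamma}D_ju$ is in $L^p(\cx)$, and hence is finite at some
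point $x$. Applying \eqref{wint} to $|u-u(x)|$, we obtain $uw_\gamma\in L^1(\cx)$.
The estimate follows from Lemma \ref{sharp} and \eqref{sharpnorm}.
\end{proof}

We turn to the converse.

\begin{proposition}\label{hard}
Every distribution $f$ with $\|\{Q_kf\}\|_Y<\infty$ is defined by a function $u$
with $\|\{D_ku\}\|_Y\ls\|\{Q_kf\}\|_Y$. If $Y=Y_B$, then also
$\|\{D_k^{(p)}u\}\|_{Y_B}\ls\|\{Q_kf\}\|_{Y_B}$.
\end{proposition}

The following lemma is the heart of the article. Its hypotheses are qualitative,
and the supremum in \eqref{growth} does not enter its conclusion.

\begin{lemma}\label{key}
Let $u$ satisfy
\begin{equation}\label{growth}
\sup_{j\le0}\delta^{-j\gamma}M_ju(x_0)<\infty,
\end{equation}
so that $uw_\eta\in L^1(\cx)$ by \eqref{wint}. Suppose that, for all $x$ and $y$
outside a null set,
\begin{equation}\label{expand}
u(x)-u(y)=\sum_{k\in\zz}[Q_ku(x)-Q_ku(y)].
\end{equation}
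Then
$$
\|\{D_ku\}\|_Y\ls\|\{Q_ku\}\|_Y\quad\text{and}\quad
\|\{D_k^{(p)}u\}\|_{Y_B}\ls\|\{Q_ku\}\|_{Y_B}.
$$
\end{lemma}

\begin{proof}
Let $n\in\nn$ and $d(x,y)<\delta^l$. By \eqref{osc} and \eqref{mono},
$$
\sum_{k<l-n}|Q_ku(x)-Q_ku(y)|\ls\sum_{k<l-n}\delta^{(l-k)\eta}u_k^\sharp(x)
\le u_l^\sharp(x)\sum_{k<l-n}\delta^{(l-k)(\eta-\gamma)}
\ls\delta^{n(\eta-\gamma)}u_l^\sharp(x).
$$
Since $\gamma<\eta$, we can fix $n$, independently of $u$, such that the
left-hand side is at most $\frac12u_l^\sharp(x)$. Put
$T_l:=\sum_{k\ge l-n}|Q_ku|$. Then \eqref{expand} gives, for $x$ and $y$ outside
the null set with $d(x,y)<\delta^l$,
\begin{equation}\label{point}
|u(x)-u(y)|\le T_l(x)+T_l(y)+\tfrac12u_l^\sharp(x).
\end{equation}
Averaging over $y\in B(x,\delta^l)$, we obtain
$D_lu\le T_l+M_lT_l+\frac12u_l^\sharp$ almost everywhere. Multiply by
$\delta^{(k-l)\gamma}$ and take the supremum over $l\le k$. In view of
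\eqref{mono}, the result is
$$
u_k^\sharp\le\sum_{l\le k}\delta^{(k-l)\gamma}(T_l+M_lT_l)+\tfrac12u_k^\sharp.
$$
By \eqref{doub}, condition \eqref{growth} holds with any point $x$ in place of
$x_0$. Since $D_ju(x)\le|u(x)|+M_ju(x)$, it follows that $u_k^\sharp(x)<\infty$.
So the last term can be absorbed, and Lemma \ref{seq} yields
$$
\|\{u_k^\sharp\}\|_Y\ls\|\{T_k+M_kT_k\}\|_Y\ls\|\{T_k\}\|_Y\ls\|\{Q_ku\}\|_Y.
$$
As $D_ku\le u_k^\sharp$, this proves the first assertion. For the second, take in
\eqref{point} the $L^p$ average over $y\in B(x,\delta^l)$ and then the $L^p$ norm
in $x$. By \eqref{avg} applied to $T_l^p$, or trivially if $p=\infty$, we get
$\|D_l^{(p)}u\|_p\ls\|T_l\|_p+\|u_l^\sharp\|_p$. Now use the last display with
$Y=Y_B$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{hard}]
Define
\begin{equation}\label{real}
u:=\sum_{k\ge0}Q_kf+\sum_{k<0}[Q_kf-Q_kf(x_0)].
\end{equation}
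We check the hypotheses of Lemma \ref{key}; in doing so, we allow constants to
depend on $f$. By Lemma \ref{seq}(i), $\|Q_kf\|_p\ls\delta^{ks}$, so the first
series converges absolutely, both in $L^p(\cx)$ and almost everywhere. Let
$j\le0$ and $x\in B(x_0,\delta^j)$. By \eqref{low},
$$
\sum_{j\le k<0}|Q_kf(x_0)|+\sum_{k<j}|Q_kf(x)-Q_kf(x_0)|
\ls\sum_{j\le k<0}\delta^{k\gamma}+\sum_{k<j}\delta^{(j-k)\eta}\delta^{k\gamma}
\ls\delta^{j\gamma}.
$$
Hence the second series converges uniformly on balls, and
$|u|\le\sum_{k\ge j}|Q_kf|+C\delta^{j\gamma}$ on $B(x_0,\delta^j)$. By H\"older's
inequality and $s<\gamma$,
$$
M_ju(x_0)\ls V_1(x_0)^{-1/p}\delta^{js}+\delta^{j\gamma}\ls\delta^{j\gamma}.
$$
This is \eqref{growth}; in particular, $uw_\eta\in L^1(\cx)$.

As test functions have integral zero, Lemma \ref{ident} gives
$\langle f,\varphi\rangle=\int u\varphi\,d\mu$ for $\varphi\in\ct_b$. By Lemma
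\ref{dense}(i) and dominated convergence, the same holds for all $\varphi\in\ct$.
Thus $Q_ku=Q_kf$, and \eqref{expand} follows from \eqref{real}. Lemma \ref{key}
now gives the stated estimates. Finally, $uw_\gamma\in L^1(\cx)$ by Proposition
\ref{easy}, so $u$ defines the distribution $f$.
\end{proof}

We can now prove \cite[Theorem 4.13]{whyy}. As usual, a function modulo constants
is identified with the distribution that it defines.

\begin{theorem}\label{dc}
Let $\beta,\gamma\in(0,\eta)$ and $s\in(0,\min\{\beta,\gamma\})$. The following
identities hold, with equivalent (quasi-)norms:
\begin{enumerate}
\item[{\rm(i)}] $\hl=\hlb=\hb$ for $p\in[1,\infty]$ and $q\in(0,\infty]$;
\item[{\rm(ii)}] $\hlt=\hf$ for $p\in(1,\infty)$ and $q\in(1,\infty]$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma \ref{dense}(ii), two functions define the same distribution only if they
differ by a constant. The inequality $D_ku\le D_k^{(p)}u$ and Propositions
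\ref{easy} and \ref{hard} with $Y=Y_B$ therefore give the bounded inclusions
$$\hl\subset\hlb\subset\hb\subset\hl.$$
The same propositions with $Y=Y_F$ give (ii).
\end{proof}

\section{Relations between Lipschitz-type spaces and inhomogeneous Besov and
Triebel--Lizorkin spaces}\label{s3i}

We now pass to the inhomogeneous case, in which $\mu(\cx)$ may be finite. Write
$$\|f\|_*:=\Lambda(f)+\|\{Q_kf\}_{k>N}\|_Y$$
for the (quasi-)norm in Definition \ref{inh}. Only the term $\Lambda(f)$ needs a
new argument. For $0\le k\le N$ we have $E_k\sim E_0$, so \eqref{size},
\eqref{eint}, and \eqref{avg} show that
\begin{equation}\label{first}
|Q_ku|\ls\mathcal Eu:=\int E_0(\cdot,y)|u(y)|\,d\mu(y)
\quad\text{and}\quad\|\mathcal Eu\|_p\ls\|u\|_p.
\end{equation}

\begin{proposition}\label{ieasy}
Every $u\in L^p(\cx)$ defines a distribution, and
$\|u\|_*\ls\|u\|_p+\|\{D_ku\}\|_Y$.
\end{proposition}

\begin{proof}
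The first assertion holds because $w_\gamma\in L^{p'}(\cx)$. By Jensen's
inequality and \eqref{first}, $\Lambda(u)\le\sum_{k=0}^N\|Q_ku\|_p\ls\|u\|_p$.
Lemma \ref{sharp} and \eqref{sharpnorm} control the terms with $k>N$.
\end{proof}

\begin{proposition}\label{ihard}
Every distribution $f$ with $\|f\|_*<\infty$ is defined by a function $u$ with
$\|u\|_p+\|\{D_ku\}\|_Y\ls\|f\|_*$. If $Y=Y_B$, then also
$\|\{D_k^{(p)}u\}\|_{Y_B}\ls\|f\|_*$.
\end{proposition}

\begin{proof}
Put $u:=\sum_{k\ge0}Q_kf$ and
$$
h:=\sum_{k=0}^N\sum_{P\in\mathcal P_k}\frac{\mathbf 1_P}{\mu(P)}\int_P|Q_kf|\,d\mu
+\sum_{k>N}|Q_kf|.
$$
By Lemma \ref{seq}(i), $\|h\|_p\ls\|f\|_*$, and the series for $u$ converges
almost everywhere and in $L^1$ on balls. Each of the weights $w_\eta$ and
$E_0(x,\cdot)$ varies by a uniformly bounded factor on every
$P\in\mathcal P_k$. Therefore
$$
\int|u|w_\eta\,d\mu\ls\int hw_\eta\,d\mu<\infty\quad\text{and}\quad
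\mathcal Eu\ls\mathcal Eh.
$$
By the first bound, Lemmas \ref{ident} and \ref{dense}(i), and dominated
convergence, $\langle f,\varphi\rangle=\int u\varphi\,d\mu$ for all
$\varphi\in\ct$. Thus $Q_ku=Q_kf$, and \eqref{expand} holds. By the second bound
and \eqref{first}, $\|Q_ku\|_p\ls\|h\|_p$ for $0\le k\le N$. Since $Q_k=0$ for
$k<0$, we conclude that
$$
\|\{Q_ku\}\|_Y\ls\|f\|_*\quad\text{and}\quad
\|u\|_p\le\sum_{k\ge0}\|Q_ku\|_p\ls\|f\|_*.
$$
Finally, $M_ju(x_0)\le V_1(x_0)^{-1/p}\|u\|_p$ for $j\le0$, so \eqref{growth}
holds, and Lemma \ref{key} completes the proof.
\end{proof}

This yields \cite[Theorem 5.8]{whyy}.

\begin{theorem}\label{idc}
Let $\beta,\gamma\in(0,\eta)$ and $s\in(0,\min\{\beta,\gamma\})$. The following
identities hold, with equivalent (quasi-)norms:
\begin{enumerate}
\item[{\rm(i)}] $\il=\ilb=\ihb$ for $p\in[1,\infty]$ and $q\in(0,\infty]$;
\item[{\rm(ii)}] $\ilt=\ihf$ for $p\in(1,\infty)$ and $q\in(1,\infty]$.
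\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma \ref{dense}(ii), a function in $L^p(\cx)$ is determined by the
distribution that it defines. Combine Propositions \ref{ieasy} and \ref{ihard}
with Remark \ref{norm} and the inequality $D_ku\le D_k^{(p)}u$.
\end{proof}

\begin{remark}
The proofs use neither the exponential decay of the kernels nor the factor $h_k$.
They also show that, in the range of Theorems \ref{dc} and \ref{idc}, the Besov
and Triebel--Lizorkin spaces do not depend on $\{Q_k\}$, $\beta$, $\gamma$, $N$,
or $\{\mathcal P_k\}$, since the Lipschitz-type spaces involve none of these. The
corresponding independence results of \cite{whhy} were not used.
\end{remark}

\end{document}
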